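\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\title{Maxima of two tree metrics are characterized by an eight-point condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a finite metric is the maximum of two tree metrics if and only if its deficiency graph is bipartite, and if and only if each of its subspaces with at most eight points is such a maximum. The number eight is optimal. This characterizes the metrics of phylogenetic rank two, as asked by Pachter, Speyer and Sturmfels, and shows that they can be recognized in polynomial time.
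\end{abstract}

\section{Introduction.}

This paper is about tropical mixtures of phylogenetic trees. The pointwise maximum of several tree metrics was proposed as a model for data with several evolutionary histories by Pachter and Sturmfels~\cite{PS} and by Speyer and Sturmfels~\cite{SS09}. The least number of trees needed to obtain a metric $D$ in this way is the \emph{phylogenetic rank} of $D$. Rank one is classical, and it is the link between trees and the tropical Grassmannian $\mathcal G_{2,n}$~\cite{SS04}.

\begin{theorem}[The four-point condition, see Buneman~\cite{Buneman}]\label{th:four}
A pseudometric $T$ on a finite set is a tree metric if and only if, for all points $i,j,k,l$,
\[
T_{ij}+T_{kl}\le \max\{T_{ik}+T_{jl},\;T_{il}+T_{jk}\}.
\]
\end{theorem}

One would like a description of the same kind for mixtures.

\begin{question}[Pachter and Sturmfels~\cite{PS}, Section 3.5; Speyer and Sturmfels~\cite{SS09}]\label{q:main}
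Which metrics have phylogenetic rank at most $r$? In particular, which metrics have phylogenetic rank at most two?
\end{question}

Pachter and Sturmfels conjectured a generalization of the four-point condition, but it is false; see Ashworth et al.~\cite{Ashworth}. The closest work to ours is that of Cartwright and Chan~\cite{CC}, who studied the corresponding \emph{tree rank} of dissimilarity matrices. They recorded the failures of the four-point condition in a \emph{deficiency graph} and showed that its chromatic number is a lower bound for the rank. For five points, they proved that the tree rank is at most two exactly when this graph is bipartite. They left open whether their bound is always exact, and noted that they knew neither a good algorithm for the tree rank nor a natural fan structure on the matrices of bounded tree rank. For the related star tree rank, Shitov~\cite{Shitov} showed that the bound can be strict.

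Two six-point theorems are also close to Question~\ref{q:main}. Bandelt and Chepoi~\cite{BC} characterized maxima of two \emph{line} metrics, and Dress~\cite{Dress} characterized metrics whose tight span has dimension at most two. The first condition is sufficient for rank at most two and the second is necessary, but neither is equivalent to it.

We settle the case $r=2$ for any number of points.

\begin{theorem}\label{th:main}
For a metric $D$ on a finite set, the following are equivalent.
\begin{enumerate}
\item[(i)] $D$ has phylogenetic rank at most two.
\item[(ii)] The deficiency graph of $D$ is bipartite.
\item[(iii)] Every subspace with at most eight points has phylogenetic rank at most two.
\end{enumerate}
In (iii), eight cannot be replaced by seven.
\end{theorem}

For $n$ points, condition (ii) can be tested with $O(n^4)$ operations. The theorem also gives a fan structure on the second tropical secant set of $\mathcal G_{2,n}$, and it extends to infinite metric spaces.

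The proof rests on two statements. Proposition~\ref{pr:fold} turns any proper $2$-coloring of the deficiency graph into two trees, by folding the squares of a discrete tight span. Proposition~\ref{pr:eight} shows that if such a coloring does not exist, then it already fails to exist on eight points.

\section{Definitions.}

\subsection{Phylogenetic Rank.}

Let $X$ be a finite set with at least two elements. We write $D_{ij}$ for the distance between $i$ and $j$ in a metric $D$ on $X$, and $ij$ for the unordered pair $\{i,j\}$.

\begin{definition}
Take a finite tree with positive edge lengths and a map from $X$ to its vertices, not necessarily injective. The pseudometric induced on $X$ is called a \emph{tree metric}. The \emph{phylogenetic rank} of $D$ is the least $r$ such that $D$ is the pointwise maximum of $r$ tree metrics.
\end{definition}

Equivalently, it is the least $r$ such that $(X,D)$ embeds isometrically in a product of $r$ metric trees with the supremum metric. By Theorem~\ref{th:four}, a pointwise limit of tree metrics is a tree metric.

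\subsection{The Deficiency Graph.}

\begin{definition}[Cartwright and Chan~\cite{CC}]
The \emph{deficiency graph} $\Delta(X)$ of $(X,D)$ has the two-element subsets of $X$ as its vertices. The pairs $ij$ and $kl$ are adjacent if
\begin{equation}\label{eq:conflict}
D_{ij}+D_{kl}>\max\{D_{ik}+D_{jl},\;D_{il}+D_{jk}\}.
\end{equation}
We call its edges \emph{conflicts}.
\end{definition}

By the triangle inequality, \eqref{eq:conflict} can hold only if $i,j,k,l$ are distinct. For $Y\subseteq X$, the graph $\Delta(Y)$ of the subspace $Y$ is an induced subgraph of $\Delta(X)$.

Suppose that $T\le D$ is a tree metric. Then
\begin{equation}\label{eq:easy}
\text{$T$ cannot agree with $D$ on both pairs of a conflict,}
\end{equation}
since otherwise $T$ would violate the four-point condition. This is the source of the lower bound in~\cite{CC}.

\subsection{The Graph of Tight Functions.}\label{ss:tight}

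In this subsection, all values of $D$ are even integers. We use a bipartite, integral version of the tight span of Isbell~\cite{Isbell} and Dress~\cite{Dress}. Constructions of this kind are well known in metric graph theory, see Bandelt, D\"ahlmann and Sch\"utte~\cite{BDS} and Karzanov~\cite{Karzanov}. We include proofs of the properties that we need.

\begin{definition}
A function $f:X\to\mathbb Z$ is \emph{admissible} if all its values have the same parity and $f_i+f_j\ge D_{ij}$ for all $i,j\in X$, including $i=j$. It is \emph{tight} if, in addition, for every $i$ there is some $j$ with $f_i+f_j=D_{ij}$.
\end{definition}

Admissible functions are nonnegative, and there are finitely many tight functions. For each $i\in X$, the function $h^i$ given by $h^i_j=D_{ij}$ is tight. Put
\[
d(f,g)=\max_i|f_i-g_i|.
\]

\begin{lemma}\label{le:tight}
\begin{enumerate}
\item[(a)] For tight $f$ and $g$,
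\[
d(f,g)=\max_i\,(g_i-f_i)=\max_{i,j}\,(D_{ij}-f_i-g_j).
\]
Moreover, $d(h^i,f)=f_i$.
\item[(b)] Let $f^1,\dots,f^m$ be tight, and let $r_1,\dots,r_m$ be nonnegative integers. Suppose that the functions $f^a+r_a$ all have the same parity and that $d(f^a,f^b)\le r_a+r_b$ for all $a,b$. Then there is a tight function $g$ of that parity with $d(g,f^a)\le r_a$ for all $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Tightness says that $g_i=\max_j(D_{ij}-g_j)$. Hence $\max_i(g_i-f_i)=\max_{i,j}(D_{ij}-f_i-g_j)$. The right side is symmetric in $f$ and $g$, so both sides equal $d(f,g)$. Next, $D_{kj}-D_{ik}-f_j\le D_{ij}-f_j\le f_i$ for all $k,j$, which gives $d(h^i,f)\le f_i$. The coordinate $i$ gives the reverse inequality.

(b) The pointwise minimum of the functions $f^a+r_a$ is admissible, because by (a)
\[
(f^a_i+r_a)+(f^b_j+r_b)\ge f^a_i+d(f^a,f^b)+f^b_j\ge D_{ij}.
\]
Let $g$ be minimal among the admissible functions of the same parity which lie below it.

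We claim that $g$ is tight. Otherwise there is an $i$ with $g_i+g_j\ge D_{ij}+2$ for all $j$, and in particular $g_i\ge1$. If $g_i\ge 2$, we can lower $g_i$ by $2$. If $g_i=1$, then $g\ge h^i+1$, and lowering $h^i+1$ by $2$ at one point other than $i$ gives a smaller admissible function. Both cases contradict minimality.

Finally, (a) gives $d(g,f^a)=\max_i(g_i-f^a_i)\le r_a$.
\end{proof}

\begin{definition}
The graph $H$ has the tight functions as its vertices, with $f$ adjacent to $g$ if $d(f,g)=1$.
\end{definition}

Adjacent functions differ by $\pm1$ in every coordinate, so $H$ is bipartite. Applying Lemma~\ref{le:tight}(b) to $f$ and $g$, with radii $1$ and $d(f,g)-1$, shows inductively that $H$ is connected and that $d$ is its path metric.

\begin{definition}
Let $f\ne g$ be vertices of $H$. We say that $(i,j)$ is a \emph{witness} for $(f,g)$ if
\[
D_{ij}=f_i+d(f,g)+g_j.
\]
A \emph{square} is a cycle $f,g,f',g'$ of length four in $H$. Its \emph{diagonals} are $\{f,f'\}$ and $\{g,g'\}$.
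\end{definition}

Witnesses always exist by Lemma~\ref{le:tight}(a), and they satisfy $i\ne j$. If $f'\neq g'$ lie in this order on a shortest path from $f$ to $g$, then
\[
D_{ij}\le f'_i+d(f',g')+g'_j\le f_i+d(f,g)+g_j .
\]
Therefore
\begin{equation}\label{eq:inherit}
\text{every witness for $(f,g)$ is a witness for $(f',g')$.}
\end{equation}

\section{Main Result.}

We begin with the construction of the trees.

\begin{proposition}\label{pr:fold}
Let $D$ be a metric on $X$. Color every pair red or blue, so that the two pairs of each conflict have different colors. Then there is a tree metric $T\le D$ with $T_{ij}=D_{ij}$ for every red pair $ij$.
\end{proposition}

\begin{proof}
The metrics for which the given coloring is proper are described by a finite Boolean combination of linear inequalities with integer coefficients. So the rational ones are dense among them. Suppose that such metrics $D^{(s)}$ converge to $D$ and that $T^{(s)}$ works for $D^{(s)}$. Then the limit of a convergent subsequence of the $T^{(s)}$ works for $D$. After scaling, we may therefore assume that all values of $D$ are even integers, and use the graph $H$ of Subsection~\ref{ss:tight}.

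\medskip\noindent\emph{Step 1: coloring the diagonals.}
Let $f,g,f',g'$ be a square. Let $(i,j)$ be a witness for $(f,f')$ and $(k,l)$ a witness for $(g,g')$. Put $\sigma=f_i+f'_j+g_k+g'_l$, so that $D_{ij}+D_{kl}=\sigma+4$. Applying Lemma~\ref{le:tight}(a) to the four sides of the square gives
\[
D_{ik}+D_{jl}\le\sigma+2,\qquad D_{il}+D_{jk}\le\sigma+2 .
\]
Thus $ij$ and $kl$ form a conflict.

It follows that all witnesses for a diagonal have the same color, which we assign to the diagonal. It also follows that the two diagonals of any square have different colors.

\medskip\noindent\emph{Step 2: a shortcut.}
We prove the following claim. \emph{Let $\{a,b\}$ and $\{b,c\}$ be blue diagonals, and suppose that $b_i=a_i+2$ and $c_i\le b_i$ for some $i\in X$. Then either $a=c$ or $\{a,c\}$ is a blue diagonal.}

Choose $j$ with $b_i+b_j=D_{ij}$. Then $(i,j)$ is a witness for $(a,b)$, so $ij$ is blue. Let $L$ be the set of neighbors $e$ of $b$ with $e_i=b_i-1$.

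Any two distinct elements $e,e'$ of $L$ form a red diagonal. Indeed, Lemma~\ref{le:tight}(b), applied to $e,e',h^i$ with radii $1,1,a_i$, gives a common neighbor $p$ of $e$ and $e'$ with $p_i=a_i$. Then $p,e,b,e'$ is a square and $(i,j)$ is a witness for $(p,b)$. So $\{p,b\}$ is blue and $\{e,e'\}$ is red.

Since $c_i\le b_i$, we can also apply Lemma~\ref{le:tight}(b) to $b,c,h^i$ with radii $1,1,b_i-1$. This gives a neighbor $e$ of $c$ which belongs to $L$.

Now every $g\in L$ is adjacent to $c$. If not, then $d(c,g)=3$ by parity, $g\neq e$, and $c,e,b,g$ is a shortest path. By \eqref{eq:inherit}, a witness for $(c,g)$ would then be a witness both for the blue diagonal $\{c,b\}$ and for the red diagonal $\{e,g\}$, which is impossible.

As $\{a,b\}$ is a diagonal, $a$ and $b$ have two distinct common neighbors $g$ and $g'$. Both lie in $L$, so both are adjacent to $c$. If $a\neq c$, then $a,g,c,g'$ is a square whose diagonal $\{g,g'\}$ is red. Hence $\{a,c\}$ is blue, as claimed.

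\medskip\noindent\emph{Step 3: folding.}
Call two vertices of $H$ \emph{equivalent} if they are joined by a chain of blue diagonals. We show that
\begin{equation}\label{eq:local}
\text{two equivalent vertices at distance two form a blue diagonal.}
\end{equation}
Let $a^0,\dots,a^m$ be a shortest chain between two distinct equivalent vertices. By Lemma~\ref{le:tight}(a), there is an $i$ with $a^1_i=a^0_i+2$. Whenever $a^s_i=a^{s-1}_i+2$ and $s<m$, we must have $a^{s+1}_i>a^s_i$, since otherwise Step 2 would shorten the chain. By parity, $a^{s+1}_i=a^s_i+2$. Thus $d(a^0,a^m)\ge 2m$, which proves \eqref{eq:local}.

Let $\Gamma$ be the simple graph whose vertices are the equivalence classes, two classes being adjacent if they contain adjacent vertices of $H$. Equivalent vertices have the same parity, so every edge of $H$ maps to an edge of $\Gamma$. The graph $\Gamma$ is connected.

\medskip\noindent\emph{Step 4: $\Gamma$ is a tree.}
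We count edges of $\Gamma$ modulo $2$. Each square of $H$ has a blue diagonal, so its image is zero.

The same is then true for every closed walk in $H$. To see this, fix a vertex $h$. Let $v$ be a vertex of the walk with $m=d(h,v)$ largest, and let $u$ and $w$ be the vertices before and after it. Both are at distance $m-1$ from $h$. If $u=w$, we delete the two steps through $v$. If $u\ne w$, then $m\ge2$, and Lemma~\ref{le:tight}(b) gives a common neighbor $v'$ of $u$ and $w$ at distance $m-2$ from $h$. We replace $v$ by $v'$, which changes the walk by a square. Neither operation changes the image modulo $2$, and finitely many of them make the walk trivial.

Suppose that $\Gamma$ had a cycle. Lift each of its edges to $H$, join consecutive lifts by chains of blue diagonals, and replace each of these diagonals by a path of length two. The two edges of such a path have the same image. We would obtain a closed walk in $H$ whose image modulo $2$ is the given cycle, a contradiction.

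\medskip\noindent\emph{Step 5: the distances.}
Give the edges of $\Gamma$ length one, and let $T_{ij}$ be the distance between the classes of $h^i$ and $h^j$. This is a tree metric, and $T_{ij}\le d(h^i,h^j)=D_{ij}$.

Let $ij$ be red, and let $f^0,\dots,f^m$ be a shortest path from $h^i$ to $h^j$ in $H$, so that $m=D_{ij}$. The pair $(i,j)$ is a witness for $(h^i,h^j)$. By \eqref{eq:inherit}, it is a witness for each $(f^{s-1},f^{s+1})$. Hence no $\{f^{s-1},f^{s+1}\}$ is a blue diagonal, and by \eqref{eq:local} the vertices $f^{s-1}$ and $f^{s+1}$ are not equivalent. So the image of the path is a walk in the tree $\Gamma$ which never backtracks. Such a walk is a shortest path, and $T_{ij}=D_{ij}$.
\end{proof}

We now turn to the number eight. For a conflict $P=\{ij,kl\}$, write $X_P=\{i,j,k,l\}$. The next lemma shows that any two conflicts are connected in the deficiency graph, without using further points.

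\begin{lemma}\label{le:link}
For any two conflicts $P$ and $Q$, there are points $u\in X_P$ and $v\in X_Q$ such that $uv$ is adjacent in $\Delta(X)$ both to the pair of $P$ not containing $u$ and to the pair of $Q$ not containing $v$.
\end{lemma}

\begin{proof}
Let $P=\{ij,kl\}$. Define $\alpha$ and $\beta$ by
\[
\alpha+\beta=\tfrac12(D_{ik}-D_{jl}),\qquad \alpha-\beta=\tfrac12(D_{il}-D_{jk}),
\]
and put
\[
p_i=\tfrac12D_{ij}+\alpha,\quad p_j=\tfrac12D_{ij}-\alpha,\quad
p_k=\tfrac12D_{kl}+\beta,\quad p_l=\tfrac12D_{kl}-\beta .
\]
Then $p_i+p_j=D_{ij}$ and $p_k+p_l=D_{kl}$. By \eqref{eq:conflict}, we have $p_x+p_y>D_{xy}$ for $x\in\{i,j\}$ and $y\in\{k,l\}$. Define $q$ on $X_Q$ in the same way.

Choose $u\in X_P$ and $v\in X_Q$ maximizing $D_{uv}-p_u-q_v$. By symmetry, assume that $u=i$. Then $D_{lv}\le D_{iv}-p_i+p_l$, so
\[
D_{ik}+D_{lv}<(p_i+p_k)+(D_{iv}-p_i+p_l)=D_{iv}+D_{kl}.
\]
The same holds with $k$ and $l$ exchanged. Thus $iv$ is adjacent to $kl$. The argument for $Q$ is identical.
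\end{proof}

\begin{proposition}\label{pr:eight}
If $\Delta(Y)$ is bipartite for every $Y\subseteq X$ with $|Y|\le8$, then $\Delta(X)$ is bipartite.
\end{proposition}

\begin{proof}
In each conflict, call one of the two pairs \emph{positive}. For conflicts $P$ and $Q$, take a proper $2$-coloring of $\Delta(X_P\cup X_Q)$. Put $s(P,Q)=1$ if the positive pairs of $P$ and $Q$ have the same color, and $s(P,Q)=-1$ otherwise. By Lemma~\ref{le:link}, this does not depend on the coloring. Define
\[
b(P,Q,R)=s(P,Q)\,s(Q,R)\,s(R,P).
\]
This number is symmetric in $P,Q,R$ and does not depend on the choice of positive pairs. It equals $1$ whenever the three conflicts involve at most eight points, because a single coloring then computes all three factors.

Given $Q$ and $R$, take $u\in X_Q$ and $v\in X_R$ as in Lemma~\ref{le:link}. Let $Q'$ be the conflict formed by $uv$ and the pair of $Q$ not containing $u$. Let $R'$ be the conflict formed by $uv$ and the pair of $R$ not containing $v$. The conflicts $Q,Q',R',R$ lie in a set of at most eight points, so $s(Q,R)=s(Q,Q')s(Q',R')s(R',R)$. Consequently, for every $P$,
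\begin{align}
b(P,Q,R)&=b(P,Q,Q')\;b(P,Q',R')\;b(P,R',R),\label{eq:b1}\\
b(P,Q,R)&=b(P,Q,Q')\;b(P,Q',R)\;b(Q',Q,R).\label{eq:b2}
\end{align}
The second identity is immediate from the definition of $b$.

\medskip
We claim that $b(P,Q,R)=1$ whenever $P=\{e,f\}$ and $Q=\{e,f'\}$ share a pair $e$. Note that $b(P,Q,Q')=1$ in this situation, since these conflicts involve at most seven points.

First we make an observation. Suppose that $X_R$ meets $X_P$ and that $b(P,Q,R)=-1$. Then the three conflicts involve exactly nine points. Hence $e,f,f'$ are disjoint, and $X_R$ has only one point in $X_P\cup X_Q$. The last factor of \eqref{eq:b1} involves only points of $X_P\cup X_R\cup\{u\}$, so it equals $1$. Therefore
\begin{equation}\label{eq:obs}
b(P,Q',R')=-1,
\end{equation}
and $P,Q',R'$ must involve all nine points. Now $X_{Q'}\cup X_{R'}$ consists of $u$, the pair of $Q$ not containing $u$, the point $v$, and the pair of $R$ not containing $v$. The two points of $f'$ lie outside $X_P\cup X_R$, so they can both appear only if
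\begin{equation}\label{eq:obs2}
u\in e\quad\text{and}\quad Q'=\{uv,f'\}.
\end{equation}

We prove the claim in three cases. Each case is established for all triples before we pass to the next.

\medskip\noindent\emph{Case 1: $X_R$ meets $e$.}
Suppose that $b(P,Q,R)=-1$, and write $R=\{iw,f''\}$ with $i\in e$. By the observation, $w$ and both points of $f''$ lie outside $X_P\cup X_Q$ and must appear in $R'$. This forces $v=w$ and $R'=\{uv,f''\}$. So $f'$ and $f''$ have a common neighbor in $\Delta(X_Q\cup X_R)$.

Exchanging $P$ and $Q$, we see that $f$ and $f''$ have a common neighbor in $\Delta(X_P\cup X_R)$. Also, $f$ and $f'$ have the common neighbor $e$. If we take $f,f',f''$ as the positive pairs, all three factors of $b(P,Q,R)$ equal $1$. This is a contradiction.

\medskip\noindent\emph{Case 2: $X_R$ meets $X_P\cup X_Q$.}
We may assume that it meets $X_P$. If $b(P,Q,R)=-1$, then \eqref{eq:obs} and \eqref{eq:obs2} hold. But $Q'$ and $R'$ share the pair $uv$, and $X_P$ contains $u$. So \eqref{eq:obs} contradicts Case 1.

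\medskip\noindent\emph{Case 3: $X_R$ is disjoint from $X_P\cup X_Q$.}
Suppose that $u\in e$, so that $u\in X_P$. The conflicts $Q'$ and $R'$ share a pair, and so do $R'$ and $R$. Since $u\in X_{R'}$, Case 2 applies to the last two factors of \eqref{eq:b1}, and $b(P,Q,R)=1$.

Suppose instead that $u\in f'$. Then $Q'=\{uv,e\}$ shares the pair $e$ with $P$, and $v\in X_{Q'}\cap X_R$. So Case 2 applies to the middle factor of \eqref{eq:b2}. The last factor involves at most eight points. Again $b(P,Q,R)=1$, and the claim is proved.

\medskip
If there are no conflicts, the proposition is trivial. Otherwise fix a conflict $R$. For a pair $e$ in a conflict $P$, give $e$ the color $s(P,R)$ if $e$ is the positive pair of $P$, and the color $-s(P,R)$ if it is not. If $e$ also belongs to $Q$, the equality $b(P,Q,R)=1$ says exactly that $Q$ gives $e$ the same color. The two pairs of each conflict get opposite colors. Coloring the isolated vertices arbitrarily, we obtain a proper $2$-coloring of $\Delta(X)$.
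\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Suppose that $D=\max(T,T')$ for tree metrics $T$ and $T'$. Color $ij$ red if $T_{ij}=D_{ij}$, and blue otherwise. By \eqref{eq:easy}, this coloring is proper, so (i) implies (ii). Conversely, given a proper coloring, apply Proposition~\ref{pr:fold} once as stated and once with the colors exchanged. The maximum of the two resulting tree metrics is $D$, so (ii) implies (i).

Clearly (i) implies (iii). If (iii) holds, then all subspaces with at most eight points have bipartite deficiency graphs, and Proposition~\ref{pr:eight} gives (ii). The last assertion is shown by Example~\ref{ex:eight}.
\end{proof}

\begin{example}\label{ex:eight}
Let $G$ be the graph on ten vertices which is the union of the three $4$-cycles
\[
(x,a',a,a''),\qquad (x,y,c,c'),\qquad (y,b',b,b'').
\]
Let $X=\{a,a',a'',b,b',b'',c,c'\}$ carry the path metric of $G$. The deficiency graph contains a cycle of length five. The table lists its edges, together with the three sums in \eqref{eq:conflict}.
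\[
\begin{array}{c|c|c}
\text{conflict}&\text{its sum}&\text{the other two sums}\\\hline
\{ab,\;a'a''\}&5+2&5,\ 5\\
\{a'a'',\;ac\}&2+4&4,\ 4\\
\{ac,\;bc'\}&4+4&6,\ 6\\
\{bc',\;b'b''\}&4+2&4,\ 4\\
\{b'b'',\;ab\}&2+5&5,\ 5
\end{array}
\]
So $X$ has phylogenetic rank at least three.

Now let $z\in X$. The graph $G-z$ is an isometric subgraph of $G$. It has two $4$-cycles, and all its other edges are bridges. In each of these cycles, call the vertex nearest to the other cycle the \emph{gate}. Color the diagonal through the gate red and the other diagonal blue. Identifying the ends of each blue diagonal, and merging parallel edges, gives a tree. So does identifying the ends of each red diagonal.

A shortest path of $G-z$ keeps its length in the first tree unless it contains both ends of a blue diagonal. It keeps its length in the second tree unless it contains both ends of a red diagonal. It cannot contain both diagonals of one cycle. If it contains a diagonal of each cycle, then it enters or leaves each cycle at the gate, so both diagonals are red. Thus its length is kept in at least one tree, and $X\setminus\{z\}$ has phylogenetic rank at most two.

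The example also shows that the rank of a graph can exceed the ranks of all its blocks. So the formula for separable graphs stated in Section 2 of the preprint~\cite{Ashworth} holds only as a lower bound.
\end{example}

We finish with three consequences. The first concerns the setting of Cartwright and Chan. A \emph{dissimilarity matrix} is an arbitrary real function $M$ on the pairs of an $n$-element set. Its \emph{tree rank} is the least $r$ such that $M$ is the coordinatewise minimum of $r$ points of $\mathcal G_{2,n}$. Here $\mathcal G_{2,n}$ consists of the $M$ for which the minimum of
\begin{equation}\label{eq:three}
M_{ij}+M_{kl},\qquad M_{ik}+M_{jl},\qquad M_{il}+M_{jk}
\end{equation}
is attained at least twice, for all distinct $i,j,k,l$. In the deficiency graph of $M$, the pairs $ij$ and $kl$ are adjacent if the first of these sums is the unique minimum. Let $\Sigma_n$ be the complete fan whose relatively open cones are obtained by specifying, for each four indices, which of the sums \eqref{eq:three} are minimal. The deficiency graph is constant on each of these cones.

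\begin{corollary}
A dissimilarity matrix has tree rank at most two if and only if its deficiency graph is bipartite, and if and only if all its principal submatrices of size at most $8$ have tree rank at most two. In particular, the second tropical secant set of $\mathcal G_{2,n}$ is the support of the subfan of $\Sigma_n$ formed by the cones with bipartite deficiency graph.
\end{corollary}

\begin{proof}
The argument for \eqref{eq:easy} shows that tree rank at most two forces a bipartite deficiency graph. For a large constant $C$, the numbers $D_{ij}=C-M_{ij}$, for $i\ne j$, define a metric with the same deficiency graph as $M$. If $D=\max(T,T')$, then $M=\min(C-T,\,C-T')$, and both terms lie in $\mathcal G_{2,n}$. The equivalences now follow from Theorem~\ref{th:main} and Proposition~\ref{pr:eight}. Passing to a face of a cone can only delete edges of the deficiency graph, so the cones in question form a subfan.
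\end{proof}

The second consequence says that a mixture of two trees remembers which tree is responsible for which distance.

\begin{corollary}
Let $D$ have phylogenetic rank two. In any decomposition $D=\max(T,T')$ into tree metrics, each non-isolated vertex of $\Delta(X)$ is a pair on which exactly one of $T$ and $T'$ agrees with $D$. The resulting partition of these pairs into two classes depends only on $D$. Moreover, $T$ and $T'$ can be chosen so that both agree with $D$ on all the remaining pairs.
\end{corollary}

\begin{proof}
The first statement follows from \eqref{eq:easy}, which also shows that the partition is a proper coloring. By Lemma~\ref{le:link}, the non-isolated vertices form one connected component, so this coloring is unique up to exchanging the colors. For the last statement, color all isolated vertices red in each of the two applications of Proposition~\ref{pr:fold}.
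\end{proof}

The third consequence removes the finiteness assumption.

\begin{corollary}
An arbitrary metric space embeds isometrically in a product of two real trees, with the supremum metric, if and only if each of its subspaces with at most eight points does.
\end{corollary}

\begin{proof}
Suppose that the small subspaces embed. Finite subsets of real trees carry tree metrics, so Theorem~\ref{th:main} gives a decomposition $D=\max(T^Y,T'^{\,Y})$ on every finite subset $Y$. Take an ultrafilter on the family of finite subsets which contains $\{Y:Y\supseteq Y_0\}$ for every finite $Y_0$. Since $0\le T^Y,T'^{\,Y}\le D$, the pointwise limits along this ultrafilter exist. They are pseudometrics which satisfy the four-point condition, and their maximum is $D$. Every pseudometric satisfying the four-point condition is induced by a map to a real tree~\cite{Dress}. The converse is clear.
\end{proof}

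This answers Question~\ref{q:main} for two trees. The argument does not extend directly to $r\ge3$, because Step 1 of Proposition~\ref{pr:fold} relies on every diagonal having a single color. We do not know whether a finite point condition exists for three trees.

\begin{thebibliography}{99}

\bibitem{Ashworth}
F.~Ashworth, O.~Clarke, J.~Giansiracusa, J.~Jones, J.~Quijas-Aceves and Y.~Ren, \emph{The phylogenetic rank of a graph}, preprint (2026), arXiv:2609.19372.

\bibitem{BC}
H.-J. Bandelt and V.~Chepoi, \emph{Embedding metric spaces in the rectilinear plane: a six-point criterion}, Discrete Comput. Geom. \textbf{15} (1996), 107--117.

\bibitem{BDS}
H.-J. Bandelt, A.~D\"ahlmann and H.~Sch\"utte, \emph{Absolute retracts of bipartite graphs}, Discrete Appl. Math. \textbf{16} (1987), 191--215.

\bibitem{Buneman}
P.~Buneman, \emph{A note on the metric properties of trees}, J. Combin. Theory Ser. B \textbf{17} (1974), 48--50.

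\bibitem{CC}
D.~Cartwright and M.~Chan, \emph{Three notions of tropical rank for symmetric matrices}, Combinatorica \textbf{32} (2012), 55--84.

\bibitem{Dress}
A.~W.~M. Dress, \emph{Trees, tight extensions of metric spaces, and the cohomological dimension of certain groups: a note on combinatorial properties of metric spaces}, Adv. Math. \textbf{53} (1984), 321--402.

\bibitem{Isbell}
J.~R. Isbell, \emph{Six theorems about injective metric spaces}, Comment. Math. Helv. \textbf{39} (1964), 65--76.

\bibitem{Karzanov}
A.~V. Karzanov, \emph{Minimum $0$-extensions of graph metrics}, European J. Combin. \textbf{19} (1998), 71--101.

\bibitem{PS}
L.~Pachter and B.~Sturmfels (eds.), \emph{Algebraic Statistics for Computational Biology}, Cambridge University Press, 2005.

\bibitem{Shitov}
Y.~Shitov, \emph{Mixtures of star trees and deficiency graphs}, European J. Combin. \textbf{44} (2015).

\bibitem{SS04}
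D.~Speyer and B.~Sturmfels, \emph{The tropical Grassmannian}, Adv. Geom. \textbf{4} (2004), 389--411.

\bibitem{SS09}
D.~Speyer and B.~Sturmfels, \emph{Tropical mathematics}, Math. Mag. \textbf{82} (2009), 163--173.

\end{thebibliography}

\end{document}
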